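\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\pd{\partial}
\title{2-Ruled Cayley 4-folds in $\R^8$:\\ A Short Proof of Lotay's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of Lotay's characterization
\cite[Theorem 4.6]{Lotay} of the \emph{Cayley} 4-folds in $\R^8$ that
are \emph{2-ruled}, meaning swept out by a two-parameter family of
affine 2-planes. Once an orthonormal frame $(\phi_1,\phi_2)$ is chosen
for these planes, such a 4-fold $M$ is parametrized by
\begin{equation}\label{F}
F(r,\sigma)=r_1\phi_1(\sigma)+r_2\phi_2(\sigma)+\psi(\sigma),
\qquad r=(r_1,r_2)\in\R^2,\quad\sigma\in\Sigma,
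\end{equation}
where $\Sigma$ is a surface. The theorem says that a non-planar $M$ is
Cayley exactly when, in suitable local coordinates on $\Sigma$, the
maps $\phi_1,\phi_2,\psi$ solve a first-order system of Cauchy--Riemann
type which is linear in $\psi$.

The proof in \cite{Lotay} is modelled on the work of Joyce \cite{Joyce}
and Bryant \cite{Bryant} on ruled special Lagrangian 3-folds. It expands
the Cayley condition into six equations in the fourfold cross product,
and analyses them in frames normalized by Spin$(7)$, under a
nondegeneracy assumption. To remove that assumption it solves the
nonlinear system by the Cauchy--Kowalevsky Theorem, and applies Harvey
and Lawson's uniqueness theorem for the Cayley 4-fold through a real
analytic 3-fold. This turns one exceptional ruling into a one-parameter
family of rulings, which forces $M$ to be planar. Fox
\cite[Proposition 7.2]{Fox1}, \cite[\S2]{Fox2} later described the
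nondegenerate 2-ruled \emph{cones} as pseudoholomorphic curves in a
Grassmannian, using the structure equations of $\mathrm{G}_2$ and
Spin$(7)$. The exceptional case is referred to his thesis in
\cite{Fox1}. It is sketched in \cite{Fox2}, where he points out that one
must differentiate once more.

Here we write the Cayley condition as a single equation $Y=\lambda X$,
in which $X$ and $Y$ are vectors depending affinely on $r$ and $\lambda$
is a complex function. If $\lambda$ varies with $r$, then
differentiating twice in $r$ shows that the tangent space is constant
along the rulings, and the equality of mixed partial derivatives of $F$
shows that it is constant altogether. If $\lambda$ does not vary with
$r$, a change of coordinates on $\Sigma$ makes $\lambda=i$, and this is
Lotay's system. Beyond calculus, we need only the length of the triple
cross product and the solution of one ordinary differential equation.
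No result of \cite{Lotay} is assumed.

Several of the ingredients have earlier sources. The complex structure
that gives meaning to $\lambda X$ is used in \cite[\S4]{Lotay}, where
the real and imaginary parts of $\lambda$ appear for the cone $\psi=0$.
Our first step is a differential version of the classical fact that a
linear space of matrices of rank at most one has a common kernel or a
common image. The second is akin to the use of the Codazzi equation for
minimal submanifolds whose Gauss map has rank two, as in the theory of
Dajczer and Florit \cite{DF}; see also \cite{DKSV}. The change of
coordinates is Gauss's construction of isothermal coordinates.

We collect the linear algebra in \S\ref{calib} and the definitions in
\S\ref{ruled}. The proof occupies \S\ref{pde}: the key step is
Proposition \ref{planar}, and the main result is Theorem \ref{main}. In
\S\ref{exs} two examples show that its hypotheses are needed.

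\section{Cayley 4-folds in $\R^8$}\label{calib}

Let $g$ be the Euclidean metric on $\R^8$, and abbreviate
$dx_i\wedge dx_j\wedge dx_k\wedge dx_l$ to $dx_{ijkl}$. Our sign
conventions are those of \cite{Lotay}.

\begin{dfn}
The \emph{Cayley form} is
\begin{align*}
\Phi={}&dx_{1234}+dx_{1256}+dx_{1278}+dx_{1357}-dx_{1368}-dx_{1458}-dx_{1467}\\
{}+{}&dx_{5678}+dx_{3478}+dx_{3456}+dx_{2468}-dx_{2457}-dx_{2367}-dx_{2358}.
\end{align*}
A 4-plane is \emph{Cayley} if $\Phi=\pm1$ on an orthonormal basis, and
it is then oriented so that the sign is positive. A 4-fold is
\emph{Cayley} if its tangent spaces are. The \emph{triple cross product}
is defined by
\[
g(x\times y\times z,w)=\Phi(x,y,z,w).
\]
\end{dfn}

This product is trilinear, alternating and orthogonal to its factors.
We use one further standard fact \cite[Appendix IV.B]{HL}:
\begin{equation}\label{norm}
|x\times y\times z|=1\quad\text{whenever $x,y,z$ are orthonormal.}
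\end{equation}
It holds because such a product is $\pm x(\bar yz)$ in terms of the
octonions, whose norm is multiplicative.

\begin{prop}\label{alg}
{\rm(a)} A Cayley 4-plane is closed under the triple cross product.

{\rm(b)} Let $E$ be the span of an orthonormal pair $x,y$, and put
$Jv=x\times y\times v$. Then $J$ is skew-symmetric, vanishes on $E$, and
is a complex structure on $E^\perp$. For a real 2-plane
$L\subseteq E^\perp$, the 4-plane $E\oplus L$ is Cayley if and only if
$L$ is a complex line.
\end{prop}

\begin{proof}
By \eqref{norm} and the equality case of the Cauchy--Schwarz inequality,
orthonormal vectors $x,y,z,w$ span a Cayley 4-plane if and only if
$x\times y\times z=\pm w$. This gives (a). In (b), $J$ is skew-symmetric
and vanishes on $E$ because $\Phi$ is alternating. It is an isometry of
$E^\perp$ by \eqref{norm}, so $J^2=-J^*J=-1$ there. If $(z,w)$ is an
orthonormal basis of $L$, then the criterion above reads $Jz=\pm w$.
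\end{proof}

\section{2-Ruled 4-folds in $\R^8$}\label{ruled}

\begin{dfn}\label{def}
Let $\Sigma$ be a connected real analytic surface. Let
$\phi_1,\phi_2,\psi:\Sigma\to\R^8$ be real analytic, with
$\phi_1,\phi_2$ orthonormal at each point, and define $F$ by \eqref{F}.
A point of $\R^2\times\Sigma$ is \emph{regular} if $dF$ is injective
there. We say that $F$ defines an \emph{r-framed 2-ruled 4-fold} $M$ if
\begin{equation}\label{R}
\text{each plane $\R^2\times\{\sigma\}$ contains a regular point.}\tag{R}
\end{equation}
At a regular point, $T$ denotes the image of $dF$. We call $M$
\emph{Cayley} if every such $T$ is Cayley, and \emph{planar} if the image
of $F$ lies in an affine 4-plane. Local coordinates $(s,t)$ on $\Sigma$
are \emph{oriented} if $\Phi(\phi_1,\phi_2,\pd_sF,\pd_tF)>0$ at regular
points. The \emph{asymptotic cone} $M_0$ is defined by
$F_0=r_1\phi_1+r_2\phi_2$.
\end{dfn}

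By the identity theorem, $M$ is planar as soon as $F$ maps some nonempty
open set into an affine 4-plane. A disconnected $\Sigma$ can be treated
one component at a time.

Condition \eqref{R} covers both of the settings in \cite{Lotay}. For the
nonsingular 4-folds of \cite[\S3]{Lotay}, every point is regular. In
\cite[\S4]{Lotay} singularities are allowed, but $F_0$ is taken to be an
immersion for $r\ne0$. Now \eqref{R} for $F_0$ implies \eqref{R} for
$F$, because the vectors
$\phi_1,\phi_2,\rho^{-1}\pd_sF,\rho^{-1}\pd_tF$ at $(\rho r,\sigma)$
tend to the partial derivatives of $F_0$ at $(r,\sigma)$ as
$\rho\to\infty$.

\section{The Partial Differential Equations}\label{pde}

Let $M$ be as in Definition \ref{def}. At each point of $\Sigma$ put
\[
E=\langle\phi_1,\phi_2\rangle_\R,\qquad Jv=\phi_1\times\phi_2\times v.
\]
We regard $E^\perp$ as a complex vector space in which $i$ acts as $J$,
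and write $v^\perp$ for the component of $v$ in $E^\perp$. Given real
analytic local coordinates $(s,t)$ on $\Sigma$, set
\[
X=(\pd_sF)^\perp,\qquad Y=(\pd_tF)^\perp.
\]
Note that $E$ and $J$ are independent of $r$, while $X$ and $Y$ are
affine in $r$.

A point is regular exactly when $X$ and $Y$ are linearly independent
over $\R$, and then $T=E\oplus\langle X,Y\rangle_\R$. By Proposition
\ref{alg}(b), $M$ is Cayley if and only if at each regular point
\begin{equation}\label{lambda}
Y=\lambda X\quad\text{for some }\lambda\in\C\setminus\R.
\end{equation}
In that case $T=E\oplus\C X$, and
$\lambda=\big(g(Y,X)+i\,g(Y,JX)\big)/|X|^2$ is a real analytic function
on the set of regular points.

\subsection{Planar 2-ruled Cayley 4-folds}

Write $\pd_k=\pd/\pd r_k$ for $k=1,2$. Recall that a smoothly varying
subspace is constant in a coordinate direction if it has a frame whose
derivatives in that direction lie in the subspace. Indeed, the
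derivative of the wedge product of the frame is then a multiple of that
wedge product.

\begin{prop}\label{planar}
Let $M$ be an r-framed 2-ruled Cayley 4-fold. If $\pd_j\lambda\neq0$ at
some regular point, for $j=1$ or $j=2$, then $M$ is planar.
\end{prop}

\begin{proof}
We work on a product of discs in $\R^2\times\Sigma$, consisting of
regular points at which $\pd_j\lambda\ne0$. It suffices to show that $T$
is constant there.

\smallskip\noindent\emph{Step 1: $T$ is independent of $r$.}
Since $X$ and $Y$ are affine in $r$, applying $\pd_j\pd_k$ to
\eqref{lambda} gives
\[
0=(\pd_j\lambda)\,\pd_kX+(\pd_k\lambda)\,\pd_jX+(\pd_j\pd_k\lambda)\,X.
\]
Taking first $k=j$, and then the other value of $k$, we find that
$\pd_1X,\pd_2X\in\C X$. Thus the $r$-derivatives of the frame
$(\phi_1,\phi_2,X,JX)$ lie in $T$, and $T$ is independent of $r$.

Also $\pd_kY=(\pd_k\lambda)X+\lambda\,\pd_kX\in\C X$. As
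$\pd_kX=(\pd_s\phi_k)^\perp$ and $\pd_kY=(\pd_t\phi_k)^\perp$, we obtain
\begin{equation}\label{tangent}
\pd_s\phi_k,\ \pd_t\phi_k\in T\qquad(k=1,2).
\end{equation}

\smallskip\noindent\emph{Step 2: $T$ is independent of $s$ and $t$.}
Let $u(s,t)$ be the value of $X$ at one fixed $r$. By Step 1,
$(\phi_1,\phi_2,u,Ju)$ is a frame for $T$, and $X=cu$ for a nowhere zero
complex function $c$. Let $P$ be the orthogonal projection onto
$T^\perp\subseteq E^\perp$. It is independent of $r$, and it commutes
with $J$ because $J$ is skew-symmetric and preserves $T$.

Let $\pd$ stand for $\pd_s$ or $\pd_t$. By \eqref{tangent} and
Proposition \ref{alg}(a),
\[
\pd(Ju)-J\pd u=\pd\phi_1\times\phi_2\times u+\phi_1\times\pd\phi_2\times u\in T.
\]
Together with \eqref{tangent}, this shows that for real functions
$a_1,a_2$ and a complex function $b$,
\begin{equation}\label{linear}
P\,\pd(a_1\phi_1+a_2\phi_2+bu)=b\,P\pd u.
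\end{equation}
Apply this to $\pd_sF$, for which $b=c$, and to $\pd_tF$, for which
$b=\lambda c$:
\[
c\,P\pd_tu=P\pd_t\pd_sF=P\pd_s\pd_tF=\lambda c\,P\pd_su.
\]
Hence $P\pd_tu=\lambda P\pd_su$. In this equation only $\lambda$ depends
on $r$, so applying $\pd_j$ gives $P\pd_su=0$, and then $P\pd_tu=0$. By
\eqref{linear}, the $s$- and $t$-derivatives of the frame
$(\phi_1,\phi_2,u,Ju)$ lie in $T$. Therefore $T$ is constant.
\end{proof}

\subsection{Main Results}

\begin{thm}[Lotay]\label{main}
Let $M$ be a non-planar, r-framed, 2-ruled 4-fold in $\R^8$, given by
$\phi_1,\phi_2,\psi$ as in Definition \ref{def}. Then $M$ is Cayley if
and only if near each point of $\Sigma$ there are oriented real analytic
coordinates $(s,t)$, and real-valued real analytic functions
$f,g_1,g_2$, such that
\begin{align}
\pd_t\phi_1&=\phi_1\times\phi_2\times\pd_s\phi_1+f\phi_2,\label{e1}\\
\pd_t\phi_2&=\phi_1\times\phi_2\times\pd_s\phi_2-f\phi_1,\label{e2}\\
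\pd_t\psi&=\phi_1\times\phi_2\times\pd_s\psi+g_1\phi_1+g_2\phi_2.\label{e3}
\end{align}
\end{thm}

\begin{proof}
Since $\phi_1,\phi_2$ are orthonormal, the $E$-components of
\eqref{e1}--\eqref{e3} always hold, with $f=g(\pd_t\phi_1,\phi_2)$ and
$g_k=g(\pd_t\psi,\phi_k)$. The $E^\perp$-components are the coefficients
of $r_1$, $r_2$ and $1$ in the identity
\begin{equation}\label{CR}
Y=iX\quad\text{for all }r\in\R^2.
\end{equation}
So the system is equivalent to \eqref{CR}. If it holds, then $M$ is
Cayley by \eqref{lambda}. Moreover the coordinates are automatically
oriented, because $\Phi(\phi_1,\phi_2,\pd_sF,\pd_tF)=g(JX,Y)=|X|^2$.

Conversely, let $M$ be Cayley, and take real analytic coordinates
$(s,t)$ centred at a given $\sigma\in\Sigma$. By \eqref{R} there is a
product of discs $D\times U$, with $\sigma\in U$, consisting of regular
points. On it $\lambda=\lambda(s,t)$ by Proposition \ref{planar}. Then
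$Y-\lambda(s,t)X$ is affine in $r$ and vanishes for $r\in D$, so it
vanishes for all $r$. Writing $d_\Sigma$ for the differential at fixed
$r$, we have
\[
(d_\Sigma F)^\perp=(ds+\lambda\,dt)\,X\quad\text{on }\R^2\times U.
\]

It remains to find an integrating factor for $ds+\lambda\,dt$. Following
Gauss, extend $\lambda$ holomorphically to a neighbourhood of $0$ in
$\C^2$. Let $z(s,t)$ be the value at time $0$ of the solution of the
holomorphic equation $ds/dt=-\lambda$ that passes through $(s,t)$. Then
$z$ is holomorphic near $0$, it is constant along solutions, and
$z(s,0)=s$. Thus $\pd_tz=\lambda\,\pd_sz$, and $\mu=\pd_sz$ is nonzero
near $0$. Restricting to real $s,t$ gives $dz=\mu\,(ds+\lambda\,dt)$.
Because $\lambda\notin\R$, the real and imaginary parts of
$z=\tilde s+i\tilde t$ are real analytic coordinates near $\sigma$, and
\[
(d_\Sigma F)^\perp=(d\tilde s+i\,d\tilde t)\,\mu^{-1}X.
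\]
This is \eqref{CR} in the coordinates $(\tilde s,\tilde t)$.
\end{proof}

The conformal structure of \cite[Proposition 4.7]{Lotay}, and the vector
space of 4-folds with a given asymptotic cone, can be read off from
\eqref{CR}.

\begin{prop}
{\rm(a)} The coordinates $s+it$ of Theorem \ref{main} form a holomorphic
atlas on $\Sigma$, and \eqref{e1}--\eqref{e3} hold in every holomorphic
coordinate.

{\rm(b)} Suppose that $F_0$ defines a non-planar, r-framed, 2-ruled
Cayley cone $M_0$, and give $\Sigma$ the complex structure determined by
$M_0$. Then $F_0+\psi$ defines a Cayley 4-fold if and only if $\psi$
solves the linear equation \eqref{e3} in holomorphic coordinates. The
components $\psi^\perp$ of the solutions form a vector space, which is
finite-dimensional if $\Sigma$ is compact.
\end{prop}

\begin{proof}
Equation \eqref{CR} says that
$(d_\Sigma F)^\perp:T_\sigma\Sigma\to E^\perp$ is complex linear for
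every $r$. By \eqref{R} this map is injective for some $r$, so it
determines the complex structure on $T_\sigma\Sigma$. This proves (a).

In (b), $F_0+\psi$ satisfies \eqref{R} by \S\ref{ruled}. It is
non-planar, since otherwise $\phi_1$ and $\phi_2$ would lie in a fixed
4-plane. If it is Cayley, then the coordinates provided by Theorem
\ref{main} serve for $M_0$ as well, so the two complex structures agree
and \eqref{e3} holds by (a). The converse follows from Theorem
\ref{main}. Finally, sections of $E$ solve \eqref{e3} by
\eqref{e1}--\eqref{e2}, so \eqref{e3} is a linear equation on the section
$\psi^\perp$ of $E^\perp$. Its symbol $\xi_t-i\xi_s$ is invertible for
real $\xi\ne0$, so it is elliptic.
\end{proof}

\section{Examples}\label{exs}

Let $e_1,\ldots,e_8$ be the standard basis of $\R^8$. Our first example
shows that the situation of Proposition \ref{planar} does occur.

\begin{ex}
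Put $n=-\sin t\,e_2+\cos t\,e_3$ on $\Sigma=\R^2$, and take
\[
\phi_1=e_1,\qquad\phi_2=\cos t\,e_2+\sin t\,e_3,\qquad\psi=sn+te_4.
\]
Then $F$ is a diffeomorphism onto the Cayley 4-plane
$\langle e_1,e_2,e_3,e_4\rangle_\R$. We have $X=n$, $JX=e_4$ and
$Y=r_2n+e_4$, so $\lambda=r_2+i$. If \eqref{CR} held in some coordinate
$z=\tilde s+i\tilde t$, then $\lambda=\pd_tz/\pd_sz$ would be independent
of $r$. Hence Theorem \ref{main} fails for planar 4-folds.
\end{ex}

The second shows that \eqref{R} cannot be weakened to the density of the
regular points.

\begin{ex}
Take $\phi_1=e_1$ and $\phi_2=e_2$ on $\Sigma=\R^2$, so that $E^\perp$
is a fixed copy of $\C^3$. Let $\psi=(w,w^2,0)\in\C^3$, where
$w=s^3+it$. The regular points are those with $s\neq0$, the tangent
spaces at these points are Cayley, and the image of $F$ lies in no affine
4-plane. Along $s=0$ the map $(d_\Sigma F)^\perp$ has real rank one, so
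\eqref{CR} cannot hold there in any coordinates.
\end{ex}

\end{document}
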